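# The Pareto Frontier for Random Mechanisms: A Proof by Exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mennle and Seuken characterized the random ordinal mechanisms that trade off manipulability and deficit optimally: there are finitely many *supporting manipulability bounds*, and between two adjacent bounds the optimal mechanisms are exactly the hybrids of the optimal mechanisms at these bounds. We give a short, self-contained proof of this theorem in full generality. We split a mechanism into two components whose manipulability bounds are as far apart as possible, and a single exchange between the components shows that the split is the desired one. The proof uses no vertices, bases, duality, or induction. It also identifies the smallest set of supporting bounds.

## 1 Introduction

When a committee elects a chair or a city allocates school seats, the decision depends on preferences that only the participants know. A *random ordinal mechanism* asks them for rankings and returns a lottery over the alternatives. Its designer wants this lottery to be good for the group, and also wants nobody to gain much by lying.

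### 1.1 Manipulability, Deficit, and the Pareto Frontier

These two goals usually conflict. Mennle and Seuken (2015) quantified the conflict by comparing a mechanism's *manipulability*, the largest gain from misreporting, with its *deficit*, the shortfall with respect to a given desideratum. A mechanism is *optimal at $\varepsilon$* if it minimizes the deficit subject to manipulability at most $\varepsilon$. The optimal mechanisms make up the *Pareto frontier*.

Their main result (their Theorem 3) says that finitely many values of $\varepsilon$ determine this frontier. At any other value, the optimal mechanisms are precisely the mixtures, or *hybrids*, of optimal mechanisms at the two neighboring values. The hard part is to show that *every* optimal mechanism can be split in this way.

### 1.2 A Proof by Exchange

The original proof describes the solutions of a linear program by their vertices and follows each vertex as $\varepsilon$ varies. We work with the desired split directly.

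Among all ways to write the given mechanism as a hybrid with prescribed weights, we choose one in which the two components' bounds are farthest apart within the interval. Suppose that they fall short of its endpoints. Then the lower component contains a small share of a mechanism with a high bound. Trading this share for some of the upper component leaves the hybrid unchanged and moves the bounds farther apart, a contradiction.

This is Lemma 2, and the theorem follows from it in a few lines. The only outside fact we use is that a continuous function attains its extrema on a nonempty, closed, bounded subset of Euclidean space.

## 2 Related Work

The impossibility theorems of Gibbard (1973, 1977) and Satterthwaite (1975) leave little room for strategyproof mechanisms. Birrell and Pass (2011) and Carroll (2013) relaxed strategyproofness by bounding the gains of agents with bounded utilities. Mennle and Seuken (2015) built on this relaxation, and the model and Theorem 1 below are theirs. We also borrow their reduction to binary utilities, which we reprove, and their auxiliary variable for the deficit. Their proof then proceeds through seven claims about feasible sets and systems of linearly independent constraints, and it invokes the vertex representation of polytopes.

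In parametric linear programming, it is classical that the optimal value is piecewise linear in the right-hand side. Walkup and Wets (1969) showed that an optimal solution can be selected in a continuous, piecewise linear way. These two statements concern the value and one solution, whereas Theorem 1 concerns all solutions. Example 1 shows that the difference matters. Istace et al. (2026) recently studied how linear functions of the optimal solutions respond to a parameter.

The closest geometric work is on fiber polytopes (Billera and Sturmfels, 1992) and the Cayley trick (Huber, Rambau, and Santos, 2000). There it is a familiar fact that parallel slices of a polytope vary linearly between consecutive vertex heights. Thus, we claim no novelty for the *statement* of Lemma 2, or for treating the parameter as a coordinate. The shortest previous argument we know for this fact has four steps:

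1. A polytope has finitely many vertices.
2. The slab between consecutive vertex heights has all its vertices in its two end slices.
3. By Minkowski's theorem, the slab is the convex hull of its vertices.
4. A convex combination of these vertices can be regrouped by slice.

This argument is brief only because the decomposition is delegated to Minkowski's theorem, which is usually proved by induction on dimension. Our exchange replaces all four steps, and it neither uses nor reproves that theorem. Small perturbations that respect tight constraints are standard in linear programming, but we are not aware of an earlier use of this exchange.

## 3 Formal Model

Let $N$ and $M$ be finite, nonempty sets of *agents* and *alternatives*, and let $\mathcal P$ be the set of weak orders on $M$. A *mechanism* $\varphi$ assigns a lottery $\varphi(\mathbf P)\in\Delta(M)$ to each *profile* $\mathbf P=(P_i,P_{-i})\in\mathcal P^N$. We regard $\varphi$ as a vector with coordinates $\varphi_j(\mathbf P)$. The mechanism $(1-\beta)\varphi+\beta\psi$ is the *$\beta$-hybrid* of $\varphi$ and $\psi$. For sets of vectors, we write
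$$(1-\beta)Y+\beta Z=\{(1-\beta)y+\beta z : y\in Y,\ z\in Z\}.$$

Let $U_{P_i}$ be the set of utilities $u:M\to[0,1]$ with $u(j)\ge u(j')$ whenever $P_i$ ranks $j$ weakly above $j'$.

**Definition 1 (Approximate Strategyproofness).** For $\varepsilon\in[0,1]$, a mechanism $\varphi$ is *$\varepsilon$-approximately strategyproof* if
$$\sum_{j\in M}u(j)\bigl(\varphi_j(P_i',P_{-i})-\varphi_j(P_i,P_{-i})\bigr)\le\varepsilon \tag{1}$$
for all agents $i$, profiles $(P_i,P_{-i})$, misreports $P_i'$, and utilities $u\in U_{P_i}$.

**Definition 2 (Deficit).** Given a *desideratum function* $d:M\times\mathcal P^N\to[0,1]$, the deficit of $\varphi$ at $\mathbf P$ is
$$\max_{j\in M}d(j,\mathbf P)-\sum_{j\in M}\varphi_j(\mathbf P)\,d(j,\mathbf P). \tag{2}$$
The *deficit* $\delta(\varphi)\in[0,1]$ is either the maximum of (2) over all profiles (*worst-case*) or its expectation under a fixed distribution (*ex-ante*). If (2) vanishes at every profile, then $\varphi$ is *$d$-maximizing*.

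We fix a *problem* $(N,M,\delta)$ with either notion of deficit.

**Definition 3 (Optimal Mechanisms).** Let $\delta(\varepsilon)$ be the least deficit of an $\varepsilon$-approximately strategyproof mechanism, and let $\mathrm{Opt}(\varepsilon)$ be the set of such mechanisms that attain it. Let $\bar\varepsilon$ be the least $\varepsilon$ for which some $d$-maximizing mechanism is $\varepsilon$-approximately strategyproof.

The next section confirms that these minima exist. Appendix A covers restricted domains and relative deficits.

## 4 Certificates

We record each mechanism together with upper bounds on its manipulability and its deficit.

**Definition 4 (Certificate).** A *certificate* is a triple $x=(\varphi,\varepsilon,t)$ with $\varepsilon,t\in[0,1]$, where $\varphi$ is an $\varepsilon$-approximately strategyproof mechanism and $\delta(\varphi)\le t$. Its *level* is $e(x)=\varepsilon$ and its *cost* is $t$. Let $Q$ be the set of all certificates, and let $Q_\varepsilon$ be the set of those with level $\varepsilon$.

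**Lemma 1.** *There is a finite set $G$ of affine functions such that $Q=\{x: g(x)\ge0\text{ for all }g\in G\}$.*

*Proof.* Each $u\in U_{P_i}$ is an average of $\{0,1\}$-valued members of $U_{P_i}$, namely $u=\int_0^1\mathbf 1_{\{u\ge s\}}\,ds$. Since (1) is linear in $u$, it suffices to impose it for these finitely many utilities. The condition $\delta(\varphi)\le t$ is one affine inequality per profile in the worst case, and a single one ex ante. The remaining conditions are $\varphi_j(\mathbf P)\ge0$, $\sum_j\varphi_j(\mathbf P)=1$, and $\varepsilon,t\in[0,1]$, where we write each equation as two inequalities. ∎

Since $Q$ is bounded, Lemma 1 shows that it is compact and convex. Each $Q_\varepsilon$ is nonempty, as it contains $(\varphi,\varepsilon,1)$ for any constant $\varphi$. Hence the cost attains its minimum on $Q_\varepsilon$. By definition, this minimum is $\delta(\varepsilon)$, and
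$$\text{the cheapest certificates in }Q_\varepsilon\text{ are the triples }(\varphi,\varepsilon,\delta(\varepsilon))\text{ with }\varphi\in\mathrm{Opt}(\varepsilon). \tag{3}$$
Likewise, $\bar\varepsilon$ exists: the certificates of $d$-maximizing mechanisms form a closed subset of $Q$, which contains $(\varphi,1,1)$ for any such mechanism $\varphi$.

## 5 The Pareto Frontier

We first define the supporting bounds and carry out the exchange. Then we deduce the characterization.

### 5.1 The Exchange Argument

A constraint $g\in G$ is *tight* at $y$ if $g(y)=0$.

**Definition 5 (Reach).** The *reach* of a certificate $y$ is
$$\rho(y)=\max\{e(w): w\in Q,\text{ and every constraint tight at }y\text{ is tight at }w\}.$$

This maximum is taken over a compact set that contains $y$, so it exists and $\rho(y)\ge e(y)$. It depends only on which constraints are tight at $y$. Therefore, **there are only finitely many reaches**.

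**Lemma 2 (Exchange).** *Let $0\le\varepsilon^-<\varepsilon^+\le1$, and suppose that no reach lies in $(\varepsilon^-,\varepsilon^+)$. For $\beta\in(0,1)$ and $\varepsilon=(1-\beta)\varepsilon^-+\beta\varepsilon^+$, we have*
$$Q_\varepsilon=(1-\beta)Q_{\varepsilon^-}+\beta Q_{\varepsilon^+}.$$

*Proof.* Convexity of $Q$ gives "$\supseteq$". For "$\subseteq$", let $x\in Q_\varepsilon$. The pairs $(y,z)\in Q\times Q$ with
$$x=(1-\beta)y+\beta z\qquad\text{and}\qquad e(z)\le\varepsilon^+$$
form a compact set that contains $(x,x)$. Choose such a pair with $e(z)$ maximal. If $e(z)=\varepsilon^+$, then $e(y)=\varepsilon^-$ and we are done.

Suppose that $e(z)<\varepsilon^+$. Then $\rho(y)\ge e(y)>\varepsilon^-$, so the hypothesis forces $\rho(y)\ge\varepsilon^+$. Let $w$ attain the maximum that defines $\rho(y)$, and for small $\eta>0$ set
$$y'=y+\eta\beta\,(z-w),\qquad z'=z+\eta(1-\beta)\,(w-z).$$
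We still have $x=(1-\beta)y'+\beta z'$. The point $z'$ lies on the segment from $z$ to $w$, and $e(z)<\varepsilon^+\le e(w)$. Thus, for small $\eta$, we have $z'\in Q$ and $e(z)<e(z')\le\varepsilon^+$.

To see that $y'\in Q$, consider each of the finitely many $g\in G$:

- If $g(y)>0$, then $g(y')>0$ for small $\eta$.
- If $g(y)=0$, then $g(w)=0$, and so $g(y')=\eta\beta\,g(z)\ge0$.

The pair $(y',z')$ therefore contradicts the maximality of $e(z)$. ∎

### 5.2 The Structural Characterization

**Theorem 1 (Mennle and Seuken, 2015).** *Every problem $(N,M,\delta)$ admits finitely many supporting manipulability bounds $0=\varepsilon_0<\dots<\varepsilon_K=\bar\varepsilon$ with the following property. If $k\in\{1,\dots,K\}$, $\beta\in[0,1]$, and $\varepsilon=(1-\beta)\varepsilon_{k-1}+\beta\varepsilon_k$, then*
$$\mathrm{Opt}(\varepsilon)=(1-\beta)\,\mathrm{Opt}(\varepsilon_{k-1})+\beta\,\mathrm{Opt}(\varepsilon_k), \tag{4}$$
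$$\delta(\varepsilon)=(1-\beta)\,\delta(\varepsilon_{k-1})+\beta\,\delta(\varepsilon_k). \tag{5}$$

*Proof.* Take as bounds $0$, $\bar\varepsilon$, and all reaches between them. The cases $\beta\in\{0,1\}$ are trivial. Otherwise, Lemma 2 says that $Q_\varepsilon$ consists of the points $(1-\beta)y+\beta z$, where $y\in Q_{\varepsilon_{k-1}}$ and $z\in Q_{\varepsilon_k}$ can be chosen independently. Cost is linear and both weights are positive. Hence such a point is cheapest in $Q_\varepsilon$ if and only if $y$ is cheapest in $Q_{\varepsilon_{k-1}}$ and $z$ is cheapest in $Q_{\varepsilon_k}$. By (3), reading off the mechanisms gives (4), and reading off the costs gives (5). ∎

## 6 Identifying the Supporting Bounds: Minimality and an Example

The proof of Theorem 1 is complete. In this section, we use the same exchange to determine which bounds are indispensable.

### 6.1 The Smallest Set of Bounds

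Call a certificate *optimal* if it is cheapest at its level, and let $R^*$ be the set of reaches of optimal certificates.

**Proposition 1.** *Bounds $0=\varepsilon_0<\dots<\varepsilon_K=\bar\varepsilon$ have the property in Theorem 1 if and only if they include every element of $R^*\cap[0,\bar\varepsilon]$.*

*Proof Outline (formal proof in Appendix B).* The components of an optimal certificate are optimal, so the exchange needs only the reaches in $R^*$. Conversely, a certificate that attains such a reach is optimal and has no component of higher level. ∎

### 6.2 Example: A Supporting Bound without a Kink

A bound can be indispensable even where $\varepsilon\mapsto\delta(\varepsilon)$ is linear.

**Example 1.** Take two agents and two alternatives $a,b$. Write $A$ for the report $a\succ b$ and $B$ for $b\succ a$, and let $p_{XY}$ be the probability of $a$ at the profile $(X,Y)$. On strict profiles, (1) amounts to
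$$p_{BX}-p_{AX}\le\varepsilon\quad\text{and}\quad p_{XB}-p_{XA}\le\varepsilon\qquad\text{for }X\in\{A,B\}.$$
Any solution extends to all profiles by treating indifference as $A$.

Let $d(b,(A,A))=d(a,(B,A))=1$, and let $d$ vanish otherwise. The worst-case deficit is $\max\{p_{AA},1-p_{BA}\}$. It is at least $(1-\varepsilon)/2$, and equality forces
$$p_{AA}=\frac{1-\varepsilon}2,\qquad p_{BA}=\frac{1+\varepsilon}2,\qquad p_{BB}\le\min\Bigl\{1,\frac{1+3\varepsilon}2\Bigr\}.$$
Setting $p_{AB}=p_{BA}$ and $p_{BB}$ equal to this upper bound satisfies all constraints. Thus $\delta(\varepsilon)=(1-\varepsilon)/2$ on all of $[0,\bar\varepsilon]=[0,1]$.

However, the maximum of $p_{BB}$ over $\mathrm{Opt}(\varepsilon)$ is $\min\{1,(1+3\varepsilon)/2\}$, which has a kink at $1/3$. By (4), this maximum is affine between adjacent supporting bounds. Hence $1/3$ must be one of them.

The algorithm FindBounds of Mennle and Seuken searches for the kinks of $\varepsilon\mapsto\delta(\varepsilon)$. These suffice for (5) and for constructing one optimal mechanism at each $\varepsilon$. Example 1 shows that (4) can require more bounds.

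## 7 Conclusion

We have derived the structure of the Pareto frontier in three steps. First, certificates are described by finitely many inequalities, so there are finitely many reaches. Second, one exchange shows that a certificate between two adjacent reaches splits into certificates at those reaches. Third, such a mixture is cheapest exactly when both components are. The reaches of the optimal certificates are precisely the interior bounds that the characterization requires.

## APPENDIX

## A Alternative Domains and Deficits

Mennle and Seuken also state their theorem for two variants of the model. In both, Lemma 1 remains true and constant mechanisms remain strategyproof, so our proof applies unchanged.

- **Restricted domains.** If only some profiles are admissible, as with strict preferences, assignment, or matching, we keep only the coordinates and inequalities that involve admissible profiles alone.
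- **Relative deficits.** Here (2) is divided by $\max_j d(j,\mathbf P)-\min_j d(j,\mathbf P)$, or set to zero if this constant vanishes. The result is still affine in $\varphi$ and lies in $[0,1]$.

## B Omitted Proof

*Proof of Proposition 1.* We use the following observation.

$(\ast)$ *If $x=(1-\lambda)y+\lambda z$ is optimal, where $y,z\in Q$ and $0<\lambda<1$, then $y$ and $z$ are optimal.*

Indeed, replacing either component by a cheaper certificate of the same level would give a certificate of level $e(x)$ that is cheaper than $x$.

*Sufficiency.* Suppose that the bounds include $R^*\cap[0,\bar\varepsilon]$. Let $\varepsilon=(1-\beta)\varepsilon_{k-1}+\beta\varepsilon_k$ with $0<\beta<1$, and let $x\in Q_\varepsilon$ be optimal. The proof of Lemma 2 applies its hypothesis only to $\rho(y)$, and $\rho(y)\in R^*$ by $(\ast)$. That proof therefore gives $x=(1-\beta)y+\beta z$ with $y\in Q_{\varepsilon_{k-1}}$ and $z\in Q_{\varepsilon_k}$. Both are optimal by $(\ast)$, which yields (5) and the inclusion "$\subseteq$" in (4).

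Conversely, the $\beta$-mixture of any two optimal certificates at these levels lies in $Q_\varepsilon$, and its cost is $\delta(\varepsilon)$ by (5). This yields "$\supseteq$".

*Necessity.* Suppose that the bounds satisfy (4) and (5), but that $\varepsilon_{k-1}<\rho(y)<\varepsilon_k$ for some $k$ and some optimal $y$. Let $w$ attain the maximum that defines $\rho(y)$. For small $\eta>0$, the point $v=y+\eta(y-w)$ lies in $Q$, because the constraints tight at $y$ remain tight and the others remain positive. Since $y=(v+\eta w)/(1+\eta)$, the certificate $w$ is optimal by $(\ast)$.

Now (3), (4), and (5) give $w=(1-\beta)w^-+\beta w^+$ with $w^-\in Q_{\varepsilon_{k-1}}$, $w^+\in Q_{\varepsilon_k}$, and $0<\beta<1$. Every constraint tight at $y$ vanishes at $w$ and is nonnegative at $w^-$ and $w^+$, so it vanishes at $w^+$. Hence $\rho(y)\ge e(w^+)=\varepsilon_k$, a contradiction. ∎
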